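\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\def\C{\mathcal C}
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\ep{\varepsilon}
\def\en{\mathbb N}
\def\ef{\mathbb F}
\def\er{\mathbb R}
\def\Int{\operatorname{int}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Banach-Mazur distances between $\C(K)$ spaces]{Values of the Banach-Mazur distance between spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which numbers occur as the Banach-Mazur distance between two spaces of continuous functions on compact spaces. We prove, for real and for complex scalars, that $\frac52$, $\frac83$ and all numbers in $[\frac{11}4,\infty)$ occur. In particular, the interval $(2,3)$ is not a gap in the set of distances. Next we show that in the real case the Amir-Cambern gap $(1,2)$ is followed by another one: there is an $\ep>0$ such that no distance lies in $(2,2+\ep)$.
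\end{abstract}

\maketitle

\section{Introduction}

The letter $\ef$ denotes the field of real or complex numbers, and all compact spaces are Hausdorff. For a compact space $K$, let $\C(K)$ be the space of continuous $\ef$-valued functions on $K$ with the supremum norm. Its dual is the space $\M(K)$ of Radon measures, which we equip with the weak$^*$ topology. We write $\delta_x$ for a Dirac measure, $\chi_A$ for a characteristic function, and $\chi_x$ instead of $\chi_{\{x\}}$. The \emph{bound} of an isomorphism $T$ is the number $\norm{T}\cdot\norm{T^{-1}}$. The Banach-Mazur distance $d(X,Y)$ is the infimum of the bounds of isomorphisms of $X$ onto $Y$. This paper is about the set
\[
\D_\ef=\{d(\C(K),\C(L))\colon K,L\text{ compact, }\C(K)\text{ isomorphic to }\C(L)\}.
\]

The first result on this set is the theorem of Amir \cite{amir} and Cambern \cite{cambern}. An isomorphism of $\C(L)$ onto $\C(K)$ with bound less than $2$ exists only if $K$ and $L$ are homeomorphic, so $\D_\ef$ misses the interval $(1,2)$.

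Amir asked whether $2$ can be replaced by $3$. Gordon \cite{gordon} showed that this is so for countable compact spaces, and that $d(\C([1,\omega]),\C([1,\omega2]))=3$. In general the answer is negative, since Cohen \cite{cohen} found a pair at distance $2$. Later Cohen and Chu \cite{cohen-chu} characterized the pairs of spaces that admit an isomorphism of bound $2$.

Pe\l czy\'nski \cite{pel} asked whether the distance is always an integer. Gergont and Piasecki \cite{gp} proved that it is not. Estimates and exact values for intervals of countable ordinals were obtained by Candido and Galego \cite{cg}, by Malec and Piasecki (see the account in \cite{kp}), by Korpalski and Plebanek \cite{kp}, and by C\'uth, Havelka, Rondo\v s and Sar\i\ \cite{chrs}.

These answers leave open the problem behind both questions, namely which numbers are distances. As far as we know, only countably many elements of $\D_\ef$ have been identified, and it has been unknown whether any element lies strictly between $2$ and $3$. By Gordon's theorem, countable spaces cannot provide one. Our first main result settles the latter question and determines $\D_\ef$ from $\frac{11}4$ on.

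\begin{thm}\label{main}
Let $\Lambda\in\{\frac52,\frac83\}\cup[\frac{11}4,\infty)$. Then there are separable compact spaces $K$ and $L$, with empty third Cantor-Bendixson derivatives, such that
\[
d(\C(K),\C(L))=\Lambda.
\]
More precisely, there is an isomorphism of $\C(L)$ onto $\C(K)$ of bound $\Lambda$, and no isomorphism of $\C(L)$ into $\C(K)$ has a smaller bound.
\end{thm}

Thus Gordon's theorem already fails for scattered compact spaces of height three. The half-line may be compared with a result of Benyamini \cite{ben}, by which the least norm of an extension operator can be any number greater than one.

The method comes from the work of Rondo\v s and Spurn\'y \cite{rs} on subspaces of vector-valued continuous functions. They study an isomorphism $T$ through the action of $T^{**}$ on characteristic functions of points, that is, through the atoms of the measures representing $T^*$. With the help of a maximum principle, they recover a homeomorphism from these atoms when the bound of $T$ is small. We consider spaces with finite fibres over a common base, so that the atoms form matrices acting between fibres. The base is chosen so that, for $T$ of arbitrary bound, these matrices have to satisfy linear equations prescribed in advance. The distance then becomes a problem of linear algebra (Proposition~\ref{realize}). The diagonalization used to choose the base is in the spirit of the spaces with few operators of Koszmider and Laustsen \cite{kl}. The optimal isomorphisms are modelled on Gordon's isomorphism between $\C([1,\omega])$ and $\C([1,\omega2])$.

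One might now expect that $\D_\ef=\{1\}\cup[2,\infty)$. The same study of atoms shows that this is false, at least for real scalars. This is our second main result.

\begin{thm}\label{gap}
Let $\ef=\er$. There is an absolute constant $\ep>0$ with the following property. If $K,L$ are compact spaces and there is an isomorphism of $\C(L)$ onto $\C(K)$ of bound at most $2+\ep$, then there is one of bound at most $2$. Consequently, $\D_\er\cap[1,2+\ep)=\{1,2\}$.
\end{thm}

The $2\times2$ blocks appearing in the proof are approximate versions of those in the isomorphisms of bound $2$ from \cite{cohen} and \cite{cohen-chu}.

We do not determine $\D_\er$ between $2+\ep$ and $\frac{11}4$. In particular, we do not know whether $\frac52$ is its third element. Nor do we know whether Theorem~\ref{gap} holds for complex scalars.

\section{Notation and auxiliary results}

Let $\Omega$ and $\Phi$ be finite sets and let $\pi$ be a map from a subset of $\Omega$ into $\Phi$. For $h\in\ell^\infty(\Phi)$ we denote by $\pi^*h\in\ell^\infty(\Omega)$ the function equal to $h\circ\pi$ on the domain of $\pi$ and to $0$ elsewhere.

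\begin{definition}
A \emph{diagram} is a directed graph with a countable set $V$ of vertices and a countable set of arrows, together with the following data.
\begin{itemize}
\item[(i)] Each vertex $v$ carries two nonempty finite sets $\Omega_v$ and $\Omega'_v$ of the same cardinality. Each of their points has colour $1$ or $2$.
\item[(ii)] Each arrow $e\colon v\to w$ carries colour preserving partial maps $\pi_e$ from $\Omega_v$ to $\Omega_w$ and $\pi'_e$ from $\Omega'_v$ to $\Omega'_w$.
\item[(iii)] Each vertex $v$ has an arrow $\mathrm{id}_v\colon v\to v$ carrying the identity maps.
\item[(iv)] There is a vertex $*$, called the \emph{root}, with $\Omega_*=\Omega'_*=\{1,2\}$, where the point $i$ has colour $i$. Each vertex has an arrow to the root which carries its two colourings.
\end{itemize}
An \emph{intertwiner} is a family of invertible operators $A_v\colon\ell^\infty(\Omega_v)\to\ell^\infty(\Omega'_v)$, $v\in V$, such that
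\begin{equation}\label{inter}
A_v\pi_e^*=(\pi'_e)^*A_w\quad\text{for each arrow }e\colon v\to w.
\end{equation}
Its \emph{bound} is $\sup_v\norm{A_v}\cdot\sup_v\norm{A_v^{-1}}$.
\end{definition}

The main aim of this section is the following statement.

\begin{prop}\label{realize}
For each diagram there are separable compact spaces $K,L$ with empty third derivatives such that the following assertions hold.
\begin{itemize}
\item[(a)] If there is an intertwiner of bound $M<\infty$, then there is an isomorphism of $\C(L)$ onto $\C(K)$ of bound at most $M$.
\item[(b)] If an operator $T\colon\C(L)\to\C(K)$ satisfies $\norm f\le\norm{Tf}\le M\norm f$ for all $f$, then there is an intertwiner satisfying
\begin{equation}\label{bounds}
\norm h\le\norm{A_vh}\le M\norm h,\quad v\in V,\ h\in\ell^\infty(\Omega_v).
\end{equation}
\end{itemize}
\end{prop}

We begin with the choice of the base. For $R\subset P\times P$ we write $R_\xi=\{\eta\colon(\xi,\eta)\in R\}$ and $R^\eta=\{\xi\colon(\xi,\eta)\in R\}$.

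\begin{lemma}\label{base}
Let $P$ be an uncountable Polish space and $V$ a nonempty countable set. Then there are pairwise disjoint sets $X_w\subset P$, $w\in V$, whose union $X$ has the following property. Let $w\in V$, let $B\subset P$ be an uncountable Borel set, and let $R\subset P\times P$ be a Borel set with all sections $R^\eta$ countable. Then there is $\xi\in X_w\cap B$ such that $R_\xi$ is uncountable or $R_\xi\cap X\subset\{\xi\}$.

In particular, each $X_w$ meets every uncountable Borel subset of $P$.
\end{lemma}

\begin{proof}
Enumerate the triples in question as $(w_\alpha,B_\alpha,R_\alpha)$, $\alpha<\mathfrak c$. At step $\alpha$ we choose one point $\xi_\alpha$ and forbid countably many others. Since $B_\alpha$ has cardinality $\mathfrak c$, we can take $\xi_\alpha\in B_\alpha$ which has been neither chosen nor forbidden so far, and which lies in none of the countable sets $(R_\alpha)^{\xi_\beta}$, $\beta<\alpha$. We put $\xi_\alpha$ into $X_{w_\alpha}$. If $(R_\alpha)_{\xi_\alpha}$ is countable, we forbid all its points other than $\xi_\alpha$. In that case the section contains no $\xi_\beta$ with $\beta\ne\alpha$.
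\end{proof}

We now fix a diagram and construct the spaces. Passing to copies, we regard all the sets $\Omega_v$, $\Omega'_v$ as pairwise disjoint. Finite sequences of natural numbers are called \emph{nodes}. To each node $t$ we assign a vertex $v(t)$, in such a way that every node has an extension with any prescribed vertex. We label each immediate successor of $t$ either by an arrow starting at $v(t)$ or by a blank, using each of these labels for infinitely many successors of $t$.

Let $P$ consist of those $\xi\in\en^\en$ which, for every $w\in V$, have infinitely many initial segments labelled by $\mathrm{id}_w$. This is a dense $G_\delta$ subset of $\en^\en$. Let $X_w$ and $X$ be given by Lemma~\ref{base}.

Put $N=\{(t,z)\colon t\text{ a node},\ z\in\Omega_{v(t)}\}$. For $\xi\in P$, $w\in V$ and $y\in\Omega_w$, let $B(\xi,y)$ be the set of all $(\xi|n,z)\in N$ such that the label of $\xi|(n+1)$ is an arrow $e$ ending at $w$ and $\pi_e(z)=y$. These sets are infinite. They are disjoint for the same $\xi$ and distinct $y\in\Omega_w$, and they have finite intersections for distinct $\xi$. Let
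\[
L_0=N\cup\{(\xi,y)\colon w\in V,\ \xi\in X_w,\ y\in\Omega_w\}.
\]
The points of $N$ are isolated. A basic neighbourhood of $(\xi,y)$ consists of this point and a cofinite subset of $B(\xi,y)$; we call $(\xi,y)$ a \emph{limit point over} $\xi$.

The space $L_0$ is locally compact and Hausdorff. If each of its points is given the colour of its second coordinate, then the two colour classes are clopen and not compact. Let $L=L_0\cup\{\infty_1,\infty_2\}$ be the disjoint union of their one-point compactifications, where $\infty_i$ has colour $i$. Then $L$ is separable and its third derivative is empty.

Using $\Omega'_v$ and $\pi'_e$ instead, with the same labels and the same sets $X_w$, we obtain a countable set $N'$, sets $B(\xi,y')\subset N'$ and a compact space $K$.

The space $L$ is partitioned into finite \emph{fibres}: a copy of $\Omega_{v(t)}$ over each node $t$, a copy of $\Omega_w$ over each $\xi\in X_w$, and the copy $\{\infty_1,\infty_2\}$ of $\Omega_*$. We use three kinds of continuous functions on $L$.
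\begin{itemize}
\item For $h\in\ell^\infty(\Omega_{v(t)})$, the function $h^t$ equals $h$ on the fibre over $t$ and $0$ elsewhere.
\item For $\xi\in X_w$ and $h\in\ell^\infty(\Omega_w)$, the function $h^\xi$ equals $h(y)$ on the set $\{(\xi,y)\}\cup B(\xi,y)$, $y\in\Omega_w$, and $0$ elsewhere. On the fibre over $\xi|n$ it is thus $\pi_e^*h$ if the label of $\xi|(n+1)$ is an arrow $e$ ending at $w$, and $0$ otherwise.
\item For $h\in\ell^\infty(\Omega_*)$, the function $h^\infty$ equals $h(i)$ at all points of colour $i$.
\end{itemize}
They span a self-adjoint unital algebra which separates points, and hence is dense in $\C(L)$. The same notation is used for $K$.

The next lemma says that, over many points of $X$, an operator is given by the matrix of its atoms up to a separable error.

\begin{lemma}\label{local}
For each bounded operator $T\colon\C(L)\to\C(K)$ there is a separable subspace $E\subset\C(K)$ with the following property. For $w\in V$, let $X_w^T$ be the set of those $\xi\in X_w$ for which some operator $C_\xi\colon\ell^\infty(\Omega_w)\to\ell^\infty(\Omega'_w)$ satisfies
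\[
Th^\xi-(C_\xi h)^\xi\in E,\quad h\in\ell^\infty(\Omega_w).
\]
Then $X_w^T$ meets every uncountable Borel subset of $P$.
\end{lemma}

\begin{proof}
For $x\in K$ of colour $i$ we put $\nu_x=T^*\delta_x$ and $\sigma_x=\nu_x-\nu_{\infty_i}$. If $f\in\C(L)$, then the function $x\mapsto\sigma_x(f)$ is continuous and vanishes at $\infty_1$ and $\infty_2$. It is therefore nonzero at only countably many limit points. Hence there is a countable set $Z\subset X$ such that for $\eta\in X\setminus Z$
\begin{itemize}
\item[(1)] $\sigma_x(\{z\})=0$ for each limit point $x$ over $\eta$ and each $z\in N$;
\item[(2)] no measure $\nu_x$ with $x\in N'\cup\{\infty_1,\infty_2\}$ has an atom over $\eta$.
\end{itemize}
Let $E$ consist of the functions in $\C(K)$ whose value at each limit point over $X\setminus Z$ equals their value at the point at infinity of the same colour. This is the space of continuous functions on a countable compact quotient of $K$, so it is separable.

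Fix $w\in V$. For $w'\in V$, let $R(w')$ be the set of all $(\xi,\eta)\in P\times P$ for which there are $y\in\Omega_w$ and $y'\in\Omega'_{w'}$ such that, as $x$ runs through the countable set $B(\eta,y')$,
\begin{equation}\label{linked}
\sigma_x(\{z\})\to0\text{ for each }z\in N,\quad\text{and}\quad\sigma_x(B(\xi,y))\text{ has a nonzero limit.}
\end{equation}
The function $\xi\mapsto\sigma_x(B(\xi,y))$ is continuous, and the condition $x\in B(\eta,y')$ is clopen in $\eta$. Thus $R(w')$ and $R=\bigcup_{w'}R(w')$ are Borel.

Suppose that \eqref{linked} holds with fixed $\eta,y,y'$ for distinct $\xi_1,\dots,\xi_m$. Outside a finite set, the sets $B(\xi_i,y)$ are pairwise disjoint. By the first condition in \eqref{linked}, the moduli of the $m$ limits add up to at most $2\norm T$. It follows that all sections $R^\eta$ are countable.

Now let $\xi\in X_w\setminus Z$ and $\eta\in X_{w'}\setminus Z$. The set $B(\eta,y')$ is a sequence converging to $(\eta,y')$. So the first condition in \eqref{linked} holds by (1), and by (2) the numbers $\sigma_x(B(\xi,y))=\sigma_x((\chi_y)^\xi)$ converge to $\sigma_{(\eta,y')}((\chi_y)^\xi)$. Therefore
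\begin{equation}\label{equiv}
(\xi,\eta)\in R(w')\iff\sigma_{(\eta,y')}((\chi_y)^\xi)\ne0\text{ for some }y\in\Omega_w,\ y'\in\Omega'_{w'}.
\end{equation}
For a fixed $\xi\in X_w\setminus Z$, the Borel set $R(w')_\xi$ thus has a countable intersection with $X_{w'}$. Since $X_{w'}$ meets every uncountable Borel set, $R(w')_\xi$ is countable. Hence so is $R_\xi$.

Given an uncountable Borel set $B$, Lemma~\ref{base} now provides $\xi\in X_w\cap(B\setminus Z)$ with $R_\xi\cap X\subset\{\xi\}$. Define
\[
(C_\xi h)(y')=\sum_{y\in\Omega_w}h(y)\,\nu_{(\xi,y')}(\{(\xi,y)\}),\quad y'\in\Omega'_w.
\]
By (1) and (2), $\sigma_{(\xi,y')}(h^\xi)=(C_\xi h)(y')$. By \eqref{equiv}, $\sigma_x(h^\xi)=0$ for all limit points $x$ over $X\setminus(Z\cup\{\xi\})$. These two facts mean that $Th^\xi-(C_\xi h)^\xi\in E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{realize}]
(a) Let $T\colon\ell^\infty(L)\to\ell^\infty(K)$ act as $A_v$ on each fibre which is a copy of $\Omega_v$. This is an isomorphism of bound at most $M$. By \eqref{inter},
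\[
Th^t=(A_{v(t)}h)^t,\qquad Th^\xi=(A_wh)^\xi\quad(\xi\in X_w),\qquad Th^\infty=(A_*h)^\infty.
\]
As the operators $A_v$ are invertible, $T$ maps a dense subspace of $\C(L)$ onto a dense subspace of $\C(K)$. Thus it maps $\C(L)$ onto $\C(K)$.

(b) Fix a finite set $V_0\subset V$ and $\ep>0$. By Lemma~\ref{local}, $X_w^T$ is nonmeager in each nonempty open subset of $\en^\en$. For $\xi\in X_w^T$ put $G_\xi h=Th^\xi-(C_\xi h)^\xi$. The pairs $(C_\xi,G_\xi)$ lie in a separable normed space. Hence each nonempty open set contains a smaller one, in which there is a dense set of points $\xi\in X_w^T$ whose pairs $(C_\xi,G_\xi)$ are as close to one another as we wish.

We apply this successively to all $w\in V_0$. We obtain a node $s$, operators $C_w$ and $G_w$, and sets $D_w\subset X_w$ dense in the set of branches through $s$, such that
\begin{equation}\label{approx}
\|Th^\xi-(C_wh)^\xi-G_wh\|\le\ep\norm h,\quad w\in V_0,\ \xi\in D_w,\ h\in\ell^\infty(\Omega_w).
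\end{equation}

Let $v\in V_0$ and choose a node $t$ extending $s$ with $v(t)=v$. Let $e\colon v\to w$ be an arrow with $w\in V_0$, and let $m\in\en$. Pick $\xi_1,\dots,\xi_m,\zeta_1,\dots,\zeta_m\in D_w$ passing through $2m$ distinct immediate successors of $t$, the first $m$ labelled by $e$ and the others by a blank. For $h\in\ell^\infty(\Omega_w)$, the function
\[
\frac1m\sum_{i=1}^m\bigl(h^{\xi_i}-h^{\zeta_i}\bigr)
\]
vanishes over the proper initial segments of $t$ and equals $\pi_e^*h$ over $t$. Elsewhere it is at most $\norm h/m$ in modulus, because there the $2m$ functions have disjoint supports. The same holds in $K$ for $C_wh$ in place of $h$. When we average \eqref{approx} in this way, the terms $G_wh$ cancel. Letting $m\to\infty$, we get
\[
\bigl\|T(\pi_e^*h)^t-((\pi'_e)^*C_wh)^t\bigr\|\le2\ep\norm h.
\]
For $e=\mathrm{id}_v$ this reads $\|Th^t-(C_vh)^t\|\le2\ep\norm h$. Consequently,
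\[
(1-2\ep)\norm h\le\norm{C_vh}\le(M+2\ep)\norm h\quad\text{and}\quad\norm{C_v\pi_e^*-(\pi'_e)^*C_w}\le4\ep.
\]

Let $V_0$ increase to $V$ and let $\ep\to0$. Along a diagonal subsequence, the matrices $C_v$ converge to matrices $A_v$ satisfying \eqref{inter} and \eqref{bounds}. They are square, and hence invertible.
\end{proof}

The last lemma is needed for Theorem~\ref{gap}. It is an integral form of the maximum principle used in \cite[Section 3]{rs}. The use of Lusin's theorem follows Plebanek \cite[Theorem 3.3]{plebanek}.

\begin{lemma}\label{integral}
Let $\ef=\er$, let $K,L$ be arbitrary compact spaces and let $T\colon\C(L)\to\C(K)$ be a bounded operator. Put $\nu_x=T^*\delta_x$. Then
\[
(T^*\sigma)(\{y\})=\int_K\nu_x(\{y\})\,d\sigma(x),\quad\sigma\in\M(K),\ y\in L.
\]
\end{lemma}

\begin{proof}
For $g\in\C(L)$ with $0\le g\le1$, the function $x\mapsto\abs{\nu_x}(g)$ is lower semicontinuous. By Lusin's theorem, we may assume that $\sigma\ge0$ is carried by a compact set $F$ on which $x\mapsto\norm{\nu_x}$ is continuous. Considering both $g$ and $1-g$, we see that $x\mapsto\abs{\nu_x}$ is continuous on $F$. Hence so are $x\mapsto\nu_x^\pm$.

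Thus $T^*\sigma=\lambda^+-\lambda^-$, where $\lambda^\pm(f)=\int_F\nu_x^\pm(f)\,d\sigma(x)$. Let $f$ run through the downward directed family of continuous functions $f\ge\chi_y$. Monotone convergence for nets of continuous functions gives $\lambda^\pm(\{y\})=\int_F\nu_x^\pm(\{y\})\,d\sigma(x)$.
\end{proof}

\section{Isomorphisms with a prescribed bound}

\emph{Proof of Theorem~\ref{main}.}
By Proposition~\ref{realize}, it suffices to find a diagram which has an intertwiner of bound at most $\Lambda$, and for which \eqref{bounds} implies $M\ge\Lambda$. We use one family of diagrams for $\Lambda<3$ and another for $\Lambda\ge3$. In both of them, each vertex other than the root has an index $j\in\{1,2\}$, and we put $\epsilon_1=1$, $\epsilon_2=-1$. We list only the arrows that are added to those required in (iii) and (iv).

Both lower estimates start in the same way. Let $(A_v)$ be an intertwiner satisfying \eqref{bounds}. Since $\Lambda>2$, we may assume that $M\ge2$. The first row of $A_*$ annihilates some vector of norm one. Hence there are $j\in\{1,2\}$ and $u\in\ell^\infty(\Omega_*)$ such that
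\begin{equation}\label{kernel}
u(j)=1,\qquad\abs{u(3-j)}\le1,\qquad A_*u=(0,c),\qquad1\le\abs c\le M.
\end{equation}
Let $u_v\in\ell^\infty(\Omega_v)$ be the composition of $u$ with the colouring. The arrow to the root shows that $A_vu_v$ equals $0$ at points of colour $1$ and $c$ at points of colour $2$.

\medskip
\emph{The case $\Lambda<3$.} Write $\Lambda=3-\theta$, so that $\theta\in(0,\frac14]\cup\{\frac13,\frac12\}$. Let $W$ be the countable set $\mathbb Q(\theta)\cap[\theta,1]$.

The vertices other than the root are the pairs $v=(j,\rho)$, where $\rho=(\rho_1,\dots,\rho_m)$ has entries in $W$ adding up to $1$. We regard $\rho$ as a probability measure on $Y=\{1,\dots,m\}$. Both $\Omega_v$ and $\Omega'_v$ are copies of $Y\cup\{0\}$. In $\Omega_v$ the points of $Y$ have colour $j$ and the point $0$ has colour $3-j$. In $\Omega'_v$ the points of $Y$ have colour $1$ and the point $0$ has colour $2$.

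Each map $Y\to\widetilde Y$ which sends $\rho$ to $\widetilde\rho$ gives an arrow $(j,\rho)\to(j,\widetilde\rho)$. Both $\pi_e$ and $\pi'_e$ are this map, extended by $0\mapsto0$.

\medskip
\emph{Claim 1. This diagram has an intertwiner of bound at most $3-\theta$.}

Put $\kappa=2-\theta$ and $A_*(p,q)=(p+q,\kappa(p-q))$. For $v=(j,\rho)$ and $f\in\ell^\infty(\Omega_v)$ let $\Delta f=\rho(f|_Y)-f(0)$ and
\[
(A_vf)(y)=2f(y)-\Delta f\quad(y\in Y),\qquad(A_vf)(0)=\epsilon_j\kappa\,\Delta f.
\]
The added arrows preserve $\Delta$, so they satisfy \eqref{inter}. Suppose that $f$ equals $p$ on colour $1$ and $q$ on colour $2$. Then $\Delta f=\epsilon_j(p-q)$, and $A_vf$ equals $p+q$ on $Y$ and $\kappa(p-q)$ at $0$. Thus \eqref{inter} also holds for the arrows to the root.

The row of $A_v$ indexed by $y\in Y$ has $\ell^1$-norm $4-2\rho_y\le2\kappa$, and the remaining row has norm $2\kappa$. If $g=A_vf$, then
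\[
f(y)=\tfrac12\bigl(g(y)+\epsilon_j\kappa^{-1}g(0)\bigr),\qquad f(0)=\tfrac12\bigl(\rho(g|_Y)-\epsilon_j\kappa^{-1}g(0)\bigr).
\]
So $\norm{A_v}\le2\kappa$ and $\norm{A_v^{-1}}\le\frac12(1+\kappa^{-1})$, and the same is true at the root. The bound is at most $1+\kappa=3-\theta$.

\medskip
Now let $(A_v)$ be any intertwiner satisfying \eqref{bounds}, and let $j,u,c$ be as in \eqref{kernel}.

\medskip
\emph{Claim 2. Let $v=(j,(\theta,1-\theta))$ and $z=\chi_1-\theta\chi_Y\in\ell^\infty(\Omega_v)$. Then $(A_vz)(0)=0$.}

Put $\gamma=(A_*\chi_j)(2)$. Whenever $r$ and $1-r$ belong to $W$, let
\[
G(r)=\bigl(A_{(j,(r,1-r))}\chi_1\bigr)(0)-\gamma r.
\]
Then $\abs G\le2M$. Consider a vertex $w=(j,\rho)$ with $m\ge2$ entries. The map which sends $i$ to $1$ and the other points to $2$ gives an arrow to $(j,(\rho_i,1-\rho_i))$. Hence $(A_w\chi_i)(0)=G(\rho_i)+\gamma\rho_i$. By the arrow to the root, these numbers add up to $\gamma$. Thus
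\begin{equation}\label{additive}
G(\rho_1)+\dots+G(\rho_m)=0.
\end{equation}
The same computation gives $(A_vz)(0)=G(\theta)$, so we have to show that $G(\theta)=0$.

For $\theta=\frac12$ and $\theta=\frac13$ this follows from \eqref{additive} with a constant vector $\rho$. Let $\theta\le\frac14$. Constant vectors give $G(\frac12)=G(\frac14)=0$. Let $S$ be the supremum of $\abs G$ over $W\cap[\frac14,\frac12]$, and let $r$ belong to this set.

If $r\le\frac38$, then $1-2r\in[\frac14,\frac12]$, and the vector $(r,r,1-2r)$ yields $\abs{G(r)}\le S/2$. If $r\ge\frac38$, then $\frac34-r\in[\frac14,\frac38]$, and the vector $(r,\frac14,\frac34-r)$ yields $\abs{G(r)}=\abs{G(\frac34-r)}\le S/2$. Hence $S=0$. Finally, the vector $(\theta,\frac12,\frac12-\theta)$ shows that $G(\theta)=0$.

\medskip
\emph{Claim 3. We have $M\ge3-\theta$.}

We keep $v$ and $z$ from Claim 2. Put $\zeta=\norm{A_vz}$ and choose $x\in Y$ with $\abs{(A_vz)(x)}=\zeta$. The function $A_vz$ is supported in $Y$ and $A_vu_v=c\chi_0$. Therefore the image of $u_v/\abs c+z/\zeta$ has norm one, and so this function has norm at most one. Its value at the point $1$ is $1/\abs c+(1-\theta)/\zeta$. It follows that
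\begin{equation}\label{zeta}
\zeta\ge(1-\theta)\frac M{M-1}.
\end{equation}

Put $\alpha=(A_*\chi_j)(1)$, $\beta=(A_*\chi_{3-j})(1)$ and $\tau=u(3-j)$. Then $\alpha=-\tau\beta$ by \eqref{kernel}. For each scalar $\omega$ of modulus one, the function
\[
2\chi_1-\chi_Y+\omega\chi_0=2z-(1-2\theta)\chi_Y+\omega\chi_0
\]
has norm one. Its image takes the value $2(A_vz)(x)-(1-2\theta)\alpha+\omega\beta$ at $x$. A suitable choice of $\omega$ gives
\begin{equation}\label{row}
M\ge2\zeta-(1-2\theta)\abs\alpha+\abs\beta\ge2\zeta+2\theta\abs\beta.
\end{equation}

To estimate $\beta$, let $u'=A_*^{-1}(1,0)$. For $\abs\omega=1$, the image of $u'+\omega u/\abs c$ under $A_*$ has norm one. Hence $\abs{u'(j)}\le1-1/M$ and $\abs{u'(3-j)}\le1-\abs\tau/M$. Since $M\ge2$, we obtain
\[
1=\alpha u'(j)+\beta u'(3-j)\le\abs\beta\Bigl(1+\abs\tau\Bigl(1-\frac2M\Bigr)\Bigr)\le2\abs\beta\,\frac{M-1}M.
\]
Together with \eqref{zeta} and \eqref{row}, this gives $M\ge(2-\theta)M/(M-1)$, that is, $M\ge3-\theta$.

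\medskip
\emph{The case $\Lambda\ge3$.} Write $\Lambda=1+2\lambda$ with $\lambda\ge1$. The vertices other than the root are $(1)$, $(2)$ and the triples $(j,n,k)$ of integers with $j\in\{1,2\}$, $1\le k\le n$ and $2n/k-1\le\lambda$. To each of them we attach a set $Z$ and a signed measure $\rho$ on $Z$. For the vertex $(j)$, let $Z=\{1\}$ and $\rho=\delta_1$. For the vertex $(j,n,k)$, let
\[
Z=\{0,1,\dots,n\},\qquad\rho=\frac1k\sum_{i=1}^n\delta_i-\Bigl(\frac nk-1\Bigr)\delta_0.
\]
In all cases $\rho(Z)=1$ and $\norm\rho\le\lambda$. Both $\Omega_v$ and $\Omega'_v$ are copies of $(Z\times\{1,2\})\cup\{o\}$, where $(z,i)$ has colour $i$. The extra point $o$ has colour $j$ in $\Omega_v$ and colour $1$ in $\Omega'_v$.

For the vertex $(j,n,k)$, call a set $S$ \emph{admissible} if $S=Z$ or $S$ is a $k$-element subset of $\{1,\dots,n\}$. Admissible sets satisfy $\rho(S)=1$. Each of them gives an arrow $(j,n,k)\to(j)$. Its maps $\pi_S$ and $\pi'_S$ send $o$ to $o$, send $(z,i)$ to $(1,i)$ for $z\in S$, and are undefined elsewhere.

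\medskip
\emph{Claim 4. This diagram has an intertwiner of bound at most $1+2\lambda$.}

Put $\kappa=1+\lambda$ and again $A_*(p,q)=(p+q,\kappa(p-q))$. At the other vertices we write functions as $f=(f_1,f_2,f_o)$, where $f_1,f_2\in\ell^\infty(Z)$, and define
\[
A_vf=\bigl(f_1+f_2,\ \kappa(f_1-f_2),\ 2f_o-\epsilon_j\rho(f_1-f_2)\bigr).
\]
The relations \eqref{inter} follow from $\rho(S)=1$ and $\rho(Z)=1$. Clearly $\norm{A_v}\le2\kappa$. The inverse is given by
\[
f_1=\tfrac12(g_1+\kappa^{-1}g_2),\quad f_2=\tfrac12(g_1-\kappa^{-1}g_2),\quad f_o=\tfrac12\bigl(g_o+\epsilon_j\kappa^{-1}\rho(g_2)\bigr),
\]
so $\norm{A_v^{-1}}\le\frac12(1+\lambda/\kappa)$. The same estimates hold at the root. The bound is at most $\kappa+\lambda=1+2\lambda$.

\medskip
\emph{Claim 5. If an intertwiner satisfies \eqref{bounds}, then $M\ge1+2\lambda$.}

Let $j,u,c$ be as in \eqref{kernel}. Fix a vertex $v=(j,n,k)$ and put $l=2n/k-1$.

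For each admissible $S$ we have $A_v\chi_o=(\pi'_S)^*A_{(j)}\chi_o$. Taking $S=Z$, we see that this function is constant on each set $Z\times\{i\}$. Taking $S$ with $0\notin S$, we see that both constants vanish. Thus $A_v\chi_o=\beta\chi_o$ for some scalar $\beta$.

The functions $u_S=\pi_S^*u_{(j)}$ satisfy $A_vu_S=c\chi_{S\times\{2\}}$. Let $\overline u$ be the average of $u_S$ over the $k$-element subsets of $\{1,\dots,n\}$, and put
\[
f=\frac{2n}k\,\overline u-u_Z.
\]
Then $f(z,i)=\pm u(i)$ for $z\in Z$, and $f(o)=l$. The function $A_vf$ equals $\pm c$ on $Z\times\{2\}$ and vanishes elsewhere.

The function $f-(1+l)\chi_o$ has norm one. Evaluating its image at $o$, we get $(1+l)\abs\beta\le M$. Hence the image of $f+(1+l)\chi_o$ has norm at most $M$, whereas this function has norm $1+2l$. So $M\ge1+2l$. The supremum of the numbers $l$ is $\lambda$, which proves the claim and the theorem.\qed

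\section{Isomorphisms with a bound close to 2}

In this section the scalars are real. We fix compact spaces $K,L$ and a surjective isomorphism $T\colon\C(L)\to\C(K)$ with
\[
\norm f\le\norm{Tf}\le(2+\ep)\norm f,\quad f\in\C(L),
\]
where $\ep>0$. The symbol $O(r)$ stands for a number or a measure whose norm is at most an absolute constant times $r$. In Lemmas~\ref{two}--\ref{persist} we assume that $\ep\le r$ and that $r$ is smaller than a suitable absolute constant.

For $x\in K$ and $y\in L$ we put
\[
\nu_x=T^*\delta_x,\qquad\mu_y=(T^{-1})^*\delta_y,\qquad a(x,y)=\nu_x(\{y\}),\qquad b(y,x)=\mu_y(\{x\}).
\]
Then $1\le\norm{\nu_x}\le2+\ep$ and $\norm{\mu_y}\le1$. By Lemma~\ref{integral}, applied to $T$ and to $T^{-1}$,
\begin{equation}\label{dual}
\int_Ka(x,y')\,d\mu_y(x)=\chi_{y}(y'),\qquad\int_Lb(y,x')\,d\nu_x(y)=\chi_{x}(x').
\end{equation}
In particular,
\begin{equation}\label{maxpr}
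\sup_{x\in K}\abs{a(x,y)}\ge1\qquad\text{and}\qquad n(x):=\sup_{y\in L}\abs{b(y,x)}\ge\frac1{2+\ep}.
\end{equation}

\begin{definition}
Let $0<r\le\frac1{10}$. An \emph{$r$-block} consists of distinct points $x_1,x_2\in K$, distinct points $y_1,y_2\in L$ and signs $s_{ij}$ with $s_{11}s_{12}s_{21}s_{22}=-1$, such that
\[
\norm{\nu_{x_i}-s_{i1}\delta_{y_1}-s_{i2}\delta_{y_2}}\le r,\quad i=1,2.
\]
We write $H_r$ for the set of points of $K$ which lie in an $r$-block. A $\frac1{10}$-block is simply called a \emph{block}, and we put $H^*=H_{1/10}$.
\end{definition}

The columns of $(s_{ij})$ are orthogonal and $(T^{-1})^*$ is a contraction. Hence an $r$-block also satisfies
\[
\norm{\mu_{y_j}-\tfrac12(s_{1j}\delta_{x_1}+s_{2j}\delta_{x_2})}\le r,\quad j=1,2.
\]
So in a block, $y_1$ and $y_2$ are the only atoms of $\nu_{x_i}$ of modulus greater than $\frac1{10}$, and $x_1$ and $x_2$ are the only such atoms of $\mu_{y_j}$. It follows that, up to renumbering, each point of $K$ or $L$ lies in at most one block.

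The $r$-blocks form a closed subset of $K^2\times L^2\times\{-1,1\}^4$. Indeed, the defining inequalities pass to limits by the lower semicontinuity of the norm. In a limit, $y_1=y_2$ would give $\norm{\nu_{x_i}}\le r$ for one index $i$. Once $y_1\ne y_2$, the inequalities exclude $x_1=x_2$.

Consequently, each $H_r$ is compact. For $x=x_i$ in a block we put
\[
\widetilde x=x_{3-i},\qquad h_x=s_{i1}\delta_{y_1}+s_{i2}\delta_{y_2}.
\]
By compactness and uniqueness of blocks, $x\mapsto\widetilde x$ and $x\mapsto h_x$ are continuous on $H^*$.

\begin{lemma}\label{two}
If $\nu_x$ has two atoms of modulus at least $1-r$, then $x$ lies in an $O(r)$-block.
\end{lemma}

\begin{proof}
Let the atoms be at $y_1,y_2$ and have signs $s_1,s_2$. Since $\norm{\nu_x}\le2+r$, we have $\nu_x=s_1\delta_{y_1}+s_2\delta_{y_2}+O(r)$. Hence $\delta_x=s_1\mu_{y_1}+s_2\mu_{y_2}+O(r)$. Put $\sigma=s_1\mu_{y_1}-s_2\mu_{y_2}$. Then
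\[
1+\norm\sigma=\max\{\norm{\delta_x+\sigma},\norm{\delta_x-\sigma}\}\le2+O(r).
\]

Let $F=s_1\chi_{y_1}-s_2\chi_{y_2}$. By \eqref{dual}, $\int_K\nu_{x'}(F)\,d\sigma(x')=2$. So there is $x'\in K$ with $\abs{\nu_{x'}(F)}\ge2-O(r)$. As $\nu_x(F)=O(r)$, we have $x'\ne x$. The measure $\nu_{x'}$ has variation $O(r)$ outside $\{y_1,y_2\}$, and thus
\[
\nu_{x'}=\alpha(s_1\delta_{y_1}+s_2\delta_{y_2})+\beta(s_1\delta_{y_1}-s_2\delta_{y_2})+O(r)
\]
with $\abs\alpha,\abs\beta\le1+r$. Applying $(T^{-1})^*$, we obtain $\delta_{x'}=\alpha\delta_x+\beta\sigma+O(r)$. This gives $\abs{\sigma(\{x'\})}\ge1-O(r)$. Since $\norm\sigma\le1+O(r)$, there is a sign $s$ with $\delta_{x'}=s\sigma+O(r)$. Therefore $\nu_{x'}=s(s_1\delta_{y_1}-s_2\delta_{y_2})+O(r)$, and $x,x',y_1,y_2$ form the required block.
\end{proof}

The next lemma is a stability version of the extremal argument in \cite[Section 3, Claim 4]{rs}, which goes back to Cambern.

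\begin{lemma}\label{extremal}
Suppose that $\abs{b(y,x)}\ge n(x)-r$. Then the following assertions hold.
\begin{itemize}
\item[(i)] $\abs{a(x,y)}\ge1-O(r)$.
\item[(ii)] If $\abs{a(x',y)}\ge1-r$ for some $x'\ne x$, then $x$ lies in an $O(r)$-block.
\end{itemize}
\end{lemma}

\begin{proof}
Put $n'=\sup_{z\ne y}\abs{b(z,x)}$. For $x'\ne x$ we have $\int_Lb(z,x)\,d\nu_{x'}(z)=0$. Separating the atom at $y$, we get
\begin{equation}\label{cancel}
\abs{a(x',y)}\,(n(x)-r)\le n'\,\bigl(2+\ep-\abs{a(x',y)}\bigr).
\end{equation}
Since $n'\le n(x)$ and $\frac13\le n(x)\le1$, this shows that $\abs{a(x',y)}\le1+O(r)$ for all $x'\ne x$. Hence
\[
1=\int_Ka(x',y)\,d\mu_y(x')\le\abs{a(x,y)}\abs{b(y,x)}+(1+O(r))\bigl(1-\abs{b(y,x)}\bigr).
\]
As $\abs{b(y,x)}\ge\frac14$, assertion (i) follows.

Under the assumption of (ii), \eqref{cancel} gives $n'\ge n(x)-O(r)$. So there is $z\ne y$ with $\abs{b(z,x)}\ge n(x)-O(r)$. By (i), the atoms of $\nu_x$ at $y$ and $z$ both have modulus at least $1-O(r)$, and Lemma~\ref{two} applies.
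\end{proof}

\begin{lemma}\label{persist}
Each point of $H_r$ has a neighbourhood whose points lie in $O(r)$-blocks.
\end{lemma}

\begin{proof}
Let $x_1,x_2,y_1,y_2$ form an $r$-block, and choose disjoint open sets $U_i\ni x_i$. The variation of a measure on an open set is lower semicontinuous. Hence there are disjoint open sets $V_j\ni y_j$ such that $\abs{\mu_y}(U_2)>\frac12-2r$ for $y\in V_1\cup V_2$. For the same reason, there is a neighbourhood $U\subset U_1$ of $x_1$ such that $\abs{\nu_x}(V_j)>1-2r$ for $x\in U$ and $j=1,2$.

Let $x\in U$. Then
\[
\abs{\nu_x}(V_j)\le1+3r,\qquad\abs{\nu_x}(L\setminus(V_1\cup V_2))\le5r,
\]
and $\abs{b(y,x)}\le\frac12+2r$ for $y\in V_1\cup V_2$. By Lemma~\ref{extremal}(i), any point $y$ with $\abs{b(y,x)}\ge n(x)-r$ belongs to $V_1\cup V_2$. Thus $n(x)\le\frac12+3r$.

On the other hand, \eqref{dual} gives
\[
1\le(1+3r)\sum_{j=1}^2\sup_{y\in V_j}\abs{b(y,x)}+5r.
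\]
So each $V_j$ contains a point $y$ with $\abs{b(y,x)}\ge n(x)-O(r)$. We conclude by Lemmas~\ref{extremal}(i) and~\ref{two}.
\end{proof}

\emph{Proof of Theorem~\ref{gap}.}
Let $\ep$ be a sufficiently small absolute constant. For each $x\in K$ choose $\varphi(x)\in L$ with $\abs{b(\varphi(x),x)}\ge n(x)-\ep$. By Lemma~\ref{extremal}(i), there is $r_1=O(\ep)$, $r_1\ge\ep$, such that
\[
\abs{a(x,\varphi(x))}\ge1-r_1,\quad x\in K.
\]
By Lemmas~\ref{two} and~\ref{extremal}(ii), there is $r_2=O(\ep)$, $r_2\ge\ep$, such that each point $x$ outside the compact set $H=H_{r_2}$ has the following properties:
\begin{itemize}
\item[(P1)] $\abs{a(x,y)}<1-4r_1$ for all $y\ne\varphi(x)$;
\item[(P2)] $\abs{a(x',\varphi(x))}<1-r_1$ for all $x'\ne x$.
\end{itemize}
By Lemma~\ref{persist}, $H\subset\Int H^*$. Note also that $\widetilde x\in H$ whenever $x\in H$. Let $s(x)$ be the sign of $a(x,\varphi(x))$, and put $g_x=s(x)\delta_{\varphi(x)}$.

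\medskip
\emph{Claim 1. The map $\varphi$ is a bijection of $K\setminus H^*$ onto the set of points of $L$ lying in no block. On each block with $x_1,x_2\notin H$, it maps $\{x_1,x_2\}$ onto $\{y_1,y_2\}$.}

By (P2), $\varphi$ is injective on $K\setminus H$. Both $\abs{a(x,\varphi(x))}$ and $\abs{b(\varphi(x),x)}$ exceed $\frac1{10}$. Therefore a block contains $x$ if and only if it contains $\varphi(x)$.

Finally, let $y\in L$ lie in no block. By \eqref{maxpr} there is $x$ with $\abs{a(x,y)}\ge1-r_1$. Then $x\notin H^*$, and $y=\varphi(x)$ by (P1).

\medskip
\emph{Claim 2. The map $x\mapsto g_x$ is continuous on $K\setminus H$.}

Let a net $(x_\iota)$ converge to $x\in K\setminus H$. Passing to a subnet, we may assume that $\varphi(x_\iota)\to z$ and $a(x_\iota,\varphi(x_\iota))\to\alpha$, where $\abs\alpha\ge1-r_1$. By the lower semicontinuity of the norm,
\[
\norm{\nu_x-\alpha\delta_z}\le2+\ep-\abs\alpha\le1+2r_1.
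\]
Suppose that $z\ne\varphi(x)$. Then $\nu_x-\alpha\delta_z$ has an atom of modulus at least $1-r_1$ at $\varphi(x)$, so its atom at $z$ has modulus at most $3r_1$. Thus $\abs{a(x,z)}\ge1-4r_1$, contrary to (P1).

Hence $z=\varphi(x)$ and $\abs{a(x,z)-\alpha}\le1+2r_1$. Both numbers have modulus at least $1-r_1$, so they have the same sign. Thus $g_{x_\iota}\to g_x$.

\medskip
We now define the new isomorphism. Choose a continuous function $q_0\colon K\to[0,1]$ which equals $1$ on $H$ and vanishes outside $\Int H^*$. Put
\[
q(x)=\min\{q_0(x),q_0(\widetilde x)\}\quad(x\in H^*),\qquad q(x)=0,\ h_x=0\quad(x\notin H^*).
\]
Then $q$ is continuous, equals $1$ on $H$, vanishes outside $\Int H^*$, and satisfies $q(x_1)=q(x_2)$ in each block. The measures
\[
\lambda_x=\frac{1+q(x)}{1+q(x)^2}\,\bigl(q(x)h_x+(1-q(x))g_x\bigr)
\]
depend continuously on $x\in K$. This follows from Claim 2 and the continuity of $h_x$ on $H^*$, since $g_x$ and $h_x$ are uniformly bounded. Define $T_0\colon\ell^\infty(L)\to\ell^\infty(K)$ by $(T_0f)(x)=\lambda_x(f)$. Then $T_0$ maps $\C(L)$ into $\C(K)$.

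\medskip
\emph{Claim 3. The operator $T_0$ is invertible, $\norm{T_0}\le2$ and $\|T_0^{-1}\|\le1$.}

By Claim 1, $T_0$ is a direct sum of scalars $\pm1$, corresponding to the points outside the blocks, and of $2\times2$ matrices, corresponding to the blocks. Up to permutations and changes of sign of rows and columns, each of these matrices has the form
\[
\frac{1+q}{1+q^2}\begin{pmatrix}1&q\\-q&1\end{pmatrix},\quad0\le q\le1.
\]
Its norm is $(1+q)^2/(1+q^2)\le2$, and its inverse has norm $1$.

\medskip
\emph{Claim 4. If $F\in\C(K)$, then $f=T_0^{-1}F$ is continuous.}

Let $y_\iota\to y$ in $L$. It suffices to find a subnet along which $f(y_\iota)\to f(y)$, so we may distinguish two cases.

Suppose first that all the points $y_\iota$ lie in blocks. Passing to a subnet, we may assume that these blocks converge to a block, which contains $y$. Since $x\mapsto\lambda_x$ is continuous, the corresponding $2\times2$ matrices of $T_0$ converge. Hence so do their inverses, and $f(y_\iota)\to f(y)$.

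Suppose next that no $y_\iota$ lies in a block. Then $y_\iota=\varphi(x_\iota)$ with $x_\iota\notin H^*$, and we may assume that $x_\iota\to x$. As $x\notin\Int H^*$, we have $x\notin H$ and $q(x)=0$. By Claim 2, $y=\varphi(x)$ and $s(x_\iota)\to s(x)$. Therefore
\[
f(y_\iota)=s(x_\iota)F(x_\iota)\to s(x)F(x)=f(y).
\]

Thus $T_0$ maps $\C(L)$ onto $\C(K)$ and has bound at most $2$. The last assertion of the theorem now follows from the Amir-Cambern theorem and Cohen's example \cite{cohen}.\qed

\end{document}
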